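# An elementary proof of the Kebekus–Schnell extension theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kebekus and Schnell characterised the holomorphic forms on the regular locus of a reduced complex space that extend, holomorphically or with logarithmic poles, to a resolution of singularities. They deduced that if all $k$-forms extend, then so do all forms of lower degree. Their proof uses the Decomposition Theorem and Saito's mixed Hodge modules. We prove these theorems in the same generality by one integration by parts on the resolution.

## 1. Introduction

Throughout, $X$ is a reduced complex space of pure dimension $n$. A *resolution* is a proper bimeromorphic holomorphic map $r\colon M\to X$ from a complex manifold. It is a *log resolution* if its exceptional set $E$, which contains $r^{-1}(X_{\rm sing})$, is a normal crossing divisor.

Let $\alpha$ be a holomorphic $p$-form on $X_{\rm reg}$. We say that $\alpha$ *extends* if $r^*\alpha$ extends to a section of $\Omega^p_M$. We say that $\alpha$ *extends logarithmically* if $r^*\alpha$ extends to a section of $\Omega^p_M(\log E)$ on a log resolution. Both properties are local on $X$ and independent of the resolution (Lemma 5). Each of the next three statements has two versions: omit the word "logarithmically" throughout, or include it throughout.

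**Theorem 1** ([KS, Theorems 1.1 and 1.2]). *A holomorphic $p$-form $\alpha$ on $X_{\rm reg}$ extends (logarithmically) if and only if the following holds.*

$(*)$ *For every open $U\subseteq X$ and all Kähler differentials $\beta\in H^0(U,\Omega_X^{n-p})$ and $\gamma\in H^0(U,\Omega_X^{n-p-1})$, the $n$-forms $\alpha\wedge\beta$ and $d\alpha\wedge\gamma$ on $U_{\rm reg}$ extend (logarithmically).*

**Theorem 2** ([KS, Theorems 1.4 and 1.5]). *Let $0\le k\le n$. Suppose that, for every open $U\subseteq X$, every holomorphic $k$-form on $U_{\rm reg}$ extends (logarithmically). Then the same holds for $p$-forms for all $0\le p\le k$, and $\dim X_{\rm sing}\le n-2$.*

On a space with rational singularities, $n$-forms extend [KM, §5.1]. Theorem 2 therefore shows that forms of every degree extend on such a space [KS, Corollary 1.8].

### Previous work

Van Straten and Steenbrink [SS] proved extension for isolated singularities and $p\le n-2$. Flenner [Fl] proved it for $p\le\operatorname{codim}X_{\rm sing}-2$, and Graf [Gr] gave a shorter proof of the logarithmic version of that result. Greb, Kebekus, Kovács and Peternell [GKKP] proved extension in all degrees for klt varieties, and logarithmic extension for log canonical ones.

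Theorems 1 and 2 are due to Kebekus and Schnell. Using Saito's Decomposition Theorem, they express $r_*\Omega^p_M$ through the Hodge module on the intersection complex of $X$. For the logarithmic case they use direct images of mixed Hodge modules. The later extension theorems of Park [Pa] and Tighe [Ti] also rest on Saito's theory. Kawakami [Ka] developed a different method, for varieties in positive characteristic. I know of no earlier proof of Theorem 1 or 2 in full generality that avoids Hodge modules. Kebekus and Schnell ask for an analytic proof in [KS, §1.2].

### What is new

The new contribution is a direct, elementary proof of the following statement. Both theorems follow from it by descending induction on the degree.

**Proposition 3.** *Let $X$ be an analytic subset of an open set in $\mathbb C^N$, with coordinates $z_1,\dots,z_N$. Let $\alpha$ be a holomorphic $p$-form on $X_{\rm reg}$, with $p<n$. If the $(p+1)$-forms*
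$$d\alpha,\quad dz_1\wedge\alpha,\quad\dots,\quad dz_N\wedge\alpha$$
*extend (logarithmically), then $\alpha$ extends (logarithmically).*

This statement is implicit in [KS, §11], where it is a consequence of Theorem 1. A precursor for isolated singularities is [SS, Corollary 1.4]. We reverse the order of deduction and use no result from either paper.

The idea is as follows. A suitable resolution has a Kähler form equal to $i\partial\bar\partial\psi$ off $E$, where $\psi<0$ has logarithmic poles along $E$. For a cut-off function $\chi$, Stokes' theorem gives
$$4(n-p)\int \chi^2\,\frac{|\alpha|^2}{|\psi|}\,dV\ \le\ \int|\chi\,d\alpha+2\,\partial\chi\wedge\alpha|^2\,dV .$$
If $\chi$ is pulled back from $\mathbb C^N$, the right side involves only $d\alpha$ and the forms $dz_j\wedge\alpha$, so it is finite when these extend. Any pole of $\alpha$ where $\chi\neq0$ makes the left side infinite. The logarithmic case uses the weight $e^{\varepsilon\psi}$ in place of $1/|\psi|$.

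The inequality is of the type introduced by Donnelly and Fefferman [DF]. Such estimates, and potentials of the form $-\log(-\psi)$, were used on singular spaces by Ohsawa [Oh] and Saper [Sa]. We prove the version we need from scratch.

Apart from Hironaka's resolution theorem, which the statements presuppose, the proof uses only textbook complex analysis and calculus. It needs no Hodge theory, vanishing theorem or duality, and no $\bar\partial$-equation is solved. The supplementary results [KS, Theorems 1.6, 1.10 and 1.11] are not treated here.

## 2. The inequality

Let $(W,\omega)$ be a Kähler manifold of dimension $n$, and put $dV=\omega^n/n!$. For $(k,0)$-forms $\xi,\xi'$, define the top-degree form
$$\{\xi,\xi'\}=i^{k^2}\,\xi\wedge\overline{\xi'}\wedge\omega^{n-k}.$$
At a point, write $\omega=i\sum\theta_j\wedge\bar\theta_j$ and $\xi=\sum\xi_I\theta_I$, and put $|\xi|^2=\sum|\xi_I|^2$. Then
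$$\{\xi,\xi\}=(n-k)!\,|\xi|^2\,dV. \tag{1}$$
So the pairing is Hermitian and positive definite at each point.

**Lemma 4.** *Suppose that $\omega=i\partial\bar\partial\psi$ for a smooth function $\psi\colon W\to(-\infty,0)$. Let $\chi$ be a smooth real function on $W$ such that $\operatorname{supp}\chi\cap\{\psi\ge c\}$ is compact for every $c<0$. Let $g\colon(-\infty,0)\to(0,\infty)$ be smooth, with $g'>0$ and $g(y)\to0$ as $y\to-\infty$.*

*Let $\alpha$ be a holomorphic $p$-form on $W$ with $p<n$, and put $\eta=\chi\,d\alpha+2\,\partial\chi\wedge\alpha$. Then*
$$4(n-p)\int_W\chi^2\,g(\psi)\,|\alpha|^2\,dV\ \le\ \int_W\frac{g(\psi)^2}{g'(\psi)}\,|\eta|^2\,dV .$$

*Proof.* Let $c<0$ be a regular value of $\psi$. Put $u=g(\psi)-g(c)$ and
$$\Theta=i^{(p+1)^2}\,(\chi^2u\,\alpha)\wedge(\bar\partial\psi\wedge\bar\alpha)\wedge\omega^{n-p-1}.$$
This form has type $(n-1,n)$, so $d\Theta=\partial\Theta$. We have $\partial\bar\alpha=0$, $\partial\omega=0$, $i\partial\bar\partial\psi=\omega$ and $(-1)^p\,i^{(p+1)^2}=i^{p^2+1}$. The Leibniz rule therefore gives
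$$d\Theta=\{\partial(\chi^2u\,\alpha),\ \partial\psi\wedge\alpha\}+\chi^2u\,\{\alpha,\alpha\}.$$
Put $\xi=\chi\,\partial\psi\wedge\alpha$. Then $\partial(\chi^2u\,\alpha)=\chi\,(g'(\psi)\,\xi+u\,\eta)$, so
$$d\Theta=g'(\psi)\,\{\xi,\xi\}+u\,\{\eta,\xi\}+\chi^2u\,\{\alpha,\alpha\}.$$
Completing the square in $\xi$, we get
$$\operatorname{Re}d\Theta\ \ge\ \chi^2u\,\{\alpha,\alpha\}-\frac{u^2}{4g'(\psi)}\,\{\eta,\eta\}.$$

On the manifold with boundary $\{\psi\ge c\}$, the form $\Theta$ has compact support. It vanishes on the boundary, because $u$ does. By Stokes' theorem, the integral of $d\Theta$ over $\{\psi\ge c\}$ is zero. Since $0\le u\le g(\psi)$ on this set,
$$\int_{\{\psi\ge c\}}\chi^2\,\bigl(g(\psi)-g(c)\bigr)\,\{\alpha,\alpha\}\ \le\ \int_W\frac{g(\psi)^2}{4g'(\psi)}\,\{\eta,\eta\}.$$
By Sard's theorem we may let $c\to-\infty$ through regular values. Monotone convergence and (1) give the claim. ∎

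The lemma makes no assumption on the growth of $\alpha$ as $\psi\to-\infty$.

## 3. Two standard facts about resolutions

Both facts are well known, and we include the arguments for completeness. By *Hartogs' theorem* we mean that holomorphic sections of a vector bundle on a manifold extend across analytic subsets of codimension at least two.

**Lemma 5.** *Whether a form extends (logarithmically) does not depend on the choice of (log) resolution.*

*Proof.* Let $r_1\colon M_1\to X$ and $r_2\colon M_2\to X$ be resolutions. Since $r_1$ is proper and $M_2$ is smooth, the meromorphic map $\varphi=r_1^{-1}\circ r_2$ is holomorphic outside an analytic subset of codimension at least two. If $r_1^*\alpha$ is holomorphic, then so is $r_2^*\alpha=\varphi^*r_1^*\alpha$, by Hartogs' theorem.

Now let $r_1,r_2$ be log resolutions with exceptional divisors $E_1,E_2$, and let $r_1^*\alpha$ be logarithmic. Its poles lie only on components of $E_1$ that map into $X_{\rm sing}$. If $t$ is a local equation for a branch of such a component, then $t\circ\varphi$ vanishes only on $E_2$. Hence $\varphi^*(dt/t)$ is logarithmic along $E_2$. Apply Hartogs' theorem to $\Omega^p_{M_2}(\log E_2)$. ∎

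**Lemma 6.** *Let $X$ be an analytic subset of an open set in $\mathbb C^N$, and let $x\in X$. For a sufficiently small ball $B$ around $x$, there are a log resolution $r\colon M\to X\cap B$ with $E=r^{-1}(X_{\rm sing})$, a Kähler form $\omega$ on $M$, and a smooth function $\psi\colon M\setminus E\to(-\infty,0)$ such that:*

(a) *$\omega=i\partial\bar\partial\psi$ on $M\setminus E$.*

(b) *In local coordinates with $E=\{t_1\cdots t_\ell=0\}$, we have $\psi=\sum_{j=1}^\ell a_j\log|t_j|^2+O(1)$ with constants $a_j>0$.*

*Proof.* We use embedded resolution [Hi, BM] in the following form. For $B$ small, there is a finite sequence $Y_m\to\dots\to Y_0=B$ of blow-ups, with smooth centres lying over $X_{\rm sing}$, such that the strict transform $M\subseteq Y_m$ of $X\cap B$ is smooth and meets the total exceptional divisor in a simple normal crossing divisor $E$. Off the exceptional divisor, $Y_m\to B$ is an open embedding. Hence $E=r^{-1}(X_{\rm sing})$.

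Recall the usual construction of a Kähler form on a blow-up $\pi\colon Y'\to Y$ of a Kähler manifold $(Y,\omega_Y)$ along a smooth centre (compare [Vo, §3.3]). Let $F$ be the exceptional divisor and $s$ the canonical section of $\mathcal O(F)$. The form $\pi^*\omega_Y$ is semipositive, and it degenerates only in directions tangent to the fibres of $\pi$. The nontrivial fibres are projective spaces, on which $\mathcal O(-F)$ restricts to $\mathcal O(1)$. Choose a Hermitian metric on $\mathcal O(-F)$ that is Fubini–Study on these fibres. Its curvature form equals $i\partial\bar\partial\log|s|^2$ off $F$. Over any relatively compact open subset of $Y$, the form
$$\pi^*\omega_Y+\delta\, i\partial\bar\partial\log|s|^2$$
therefore extends across $F$ to a Kähler form, for small $\delta>0$.

Start with $i\partial\bar\partial|z|^2$ on $B$, apply this construction $m$ times while shrinking $B$, and restrict to $M$. We obtain (a) with
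$$\psi=|z|^2+\sum_{\nu=1}^m\delta_\nu\log|s_\nu|^2-C.$$
The zero sets of the sections $s_\nu$ on $M$ have union $E$, which gives (b). After shrinking $B$ once more, we have $\psi<0$ for large $C$. ∎

## 4. Proof of Proposition 3

Fix $x\in X$. It suffices to prove that $\alpha$ extends (logarithmically) over a neighbourhood of $x$. By Lemma 5 we may use the resolution of Lemma 6. We omit $r^*$ from the notation, and take all norms with respect to $\omega$.

Choose a real function $\chi_0\in C_c^\infty(B)$ equal to $1$ on a smaller ball $B'$ around $x$. Put $\chi=\chi_0\circ r$ and $M'=r^{-1}(X\cap B')$. Since $M\to B$ is proper, $\chi$ has compact support in $M$. Since $\psi\to-\infty$ along $E$, Lemma 4 applies on $W=M\setminus E$. By the chain rule,
$$\eta=\chi\,d\alpha+2\sum_{j=1}^N\Bigl(\frac{\partial\chi_0}{\partial z_j}\circ r\Bigr)\,dz_j\wedge\alpha. \tag{2}$$
Thus $\eta$ is a combination of the forms in the hypothesis, with coefficients in $C_c^\infty(M)$.

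By Hartogs' theorem, it suffices to show that $\alpha$ is holomorphic (respectively logarithmic) near each smooth point of $E\cap M'$. Near such a point, choose a small coordinate polydisc $\{|t|<R\}\times P$ in $M'$, with $R<1$, on which
$$E=\{t=0\},\qquad \psi=a\log|t|^2+O(1),\qquad a>0.$$
Let $h=\sum_{m\in\mathbb Z}h_m(w)\,t^m$, with $w\in P$, be the Laurent expansion of any coefficient of $\alpha$. For a weight $\lambda\ge0$, Parseval's identity gives, with respect to Lebesgue measure,
$$\int|h|^2\,\lambda(|t|)=2\pi\sum_{m\in\mathbb Z}\|h_m\|^2_{L^2(P)}\int_0^R\rho^{2m+1}\lambda(\rho)\,d\rho. \tag{3}$$

**The holomorphic case.** By (2), $\eta$ extends to a smooth form with compact support on $M$. Take $g(y)=-1/y$, so that $g^2/g'=1$. Lemma 4 gives
$$\int_{M'\setminus E}\frac{|\alpha|^2}{|\psi|}\,dV<\infty .$$
So (3) is finite for $\lambda(\rho)=1/|\log\rho|$. But
$$\int_0^R\frac{\rho^{2m+1}}{|\log\rho|}\,d\rho=\infty\qquad\text{for all } m\le-1.$$
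Hence $h_m=0$ for all $m\le-1$, and $\alpha$ is holomorphic.

**The logarithmic case.** Take $g(y)=e^{\varepsilon y}$ with $\varepsilon=1/a$, so that $g^2/g'=g/\varepsilon$. Near any point of $M$, choose coordinates as in Lemma 6(b). By (2), we have $|\eta|\le C\,|t_1\cdots t_\ell|^{-1}$ there. Therefore
$$e^{\varepsilon\psi}\,|\eta|^2\le C'\prod_{j=1}^\ell|t_j|^{2\varepsilon a_j-2},$$
which is locally integrable. Since $\eta$ vanishes outside a compact subset of $M$, Lemma 4 gives
$$\int_{M'\setminus E}e^{\varepsilon\psi}\,|\alpha|^2\,dV<\infty .$$
So (3) is finite for $\lambda(\rho)=\rho^2$. This forces $h_m=0$ for all $m\le-2$. We can thus write
$$\alpha=\frac{dt}{t}\wedge\alpha_1+\frac{\alpha_2}{t},$$
where $\alpha_1$ and $\alpha_2$ are holomorphic forms not involving $dt$. The form $t\,d\alpha$ is holomorphic by hypothesis, and it differs from $-dt\wedge\alpha_2/t$ by a holomorphic form. Hence $t$ divides $\alpha_2$, and $\alpha$ is logarithmic. ∎

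## 5. Proofs of the theorems

The arguments for the two versions are identical, so we write "extends" for either notion.

**Proof of Theorem 1.** Kähler differentials pull back to holomorphic forms on $M$. Both $\Omega^\bullet_M$ and $\Omega^\bullet_M(\log E)$ are closed under $d$ and $\wedge$. So $(*)$ is necessary.

For sufficiency we use descending induction on $p$. If $p=n$, take $\beta=1$.

Let $p<n$. The question is local, so we may assume that $X$ is an analytic subset of an open set in $\mathbb C^N$. The $(p+1)$-form $d\alpha$ satisfies $(*)$, because $\alpha$ does and $d(d\alpha)=0$. Each $dz_j\wedge\alpha$ also satisfies $(*)$. Indeed, for Kähler differentials $\beta'$ and $\gamma'$ of degrees $n-p-1$ and $n-p-2$, we have
$$(dz_j\wedge\alpha)\wedge\beta'=\pm\,\alpha\wedge(dz_j\wedge\beta'),\qquad d(dz_j\wedge\alpha)\wedge\gamma'=\pm\,d\alpha\wedge(dz_j\wedge\gamma').$$
By induction, $d\alpha$ and all the forms $dz_j\wedge\alpha$ extend. By Proposition 3, so does $\alpha$. ∎

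**Proof of Theorem 2.** Suppose that $k\ge1$, and let $\alpha$ be a holomorphic $(k-1)$-form on $U_{\rm reg}$. In a local embedding of $U$, the $k$-forms $d\alpha$ and $dz_j\wedge\alpha$ extend by hypothesis. So $\alpha$ extends by Proposition 3. Repeating this step gives extension in every degree $p\le k$.

The bound on $\dim X_{\rm sing}$ follows from the case $p=0$. Work locally, and choose a holomorphic function $f$ on $X$ whose zero set $Z$ is nowhere dense and contains $X_{\rm sing}$. Suppose that $X_{\rm sing}$ has an irreducible component $S$ of dimension $n-1$. Then $S$ is also a component of $Z$, so $Z=X_{\rm sing}$ in a neighbourhood $U$ of a general point $x\in S$. The function $1/f$ is holomorphic on $U_{\rm reg}$ and unbounded near $x$. Since $r$ is proper, $1/f$ cannot extend to a section of $\Omega^0_M(\log E)=\mathcal O_M$ over $U$. This contradicts the case $p=0$. ∎
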